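\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dz}{\frac{dz}{2\pi\mathrm i z}}

\begin{document}

\title[The decoupling phenomenon]{An elementary proof of the decoupling phenomenon\\ for superconformal indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosengren found that a basic hypergeometric sum-integral, arising as a three-dimensional superconformal index, factors into two copies of Rahman's functional. This yields a two-index biorthogonality for products of rational ${}_{10}W_9$-functions. We prove the factorization without using any summation, transformation or integral formula. It follows from shifting the variables, and the normalization reduces to the constant term of $(1-z^2)(1-z^{-2})$. We also recover the biorthogonality relations and the factorization at the Saalsch\"utz level.
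\end{abstract}

\maketitle

\section{Introduction}

Beta integrals usually come with a system of orthogonal functions. Euler's integral carries the Jacobi polynomials, and the Askey--Wilson integral carries the polynomials of the same name. One level higher, Rahman \cite{r} found an integral that carries biorthogonal rational functions of type ${}_{10}W_9$; the discrete counterpart is due to Wilson \cite{w}. At the elliptic level, Spiridonov \cite{s1} met a new feature, namely, an integral in one variable that supports a biorthogonal system with two indices.

Supersymmetric field theories in three dimensions have since supplied beta integrals in which one both sums and integrates. Rosengren \cite{ro} showed that these also support two-index systems. Let $b_1\dotsm b_6=q$, let $N_j$ be integers with $N_1+\dots+N_6=0$, and write
\begin{equation}\label{uv}
c_j=b_jq^{N_j},\qquad u=q^{-x/2}z,\qquad v=q^{x/2}z.
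\end{equation}
His main result \cite[Prop.~4.1]{ro} is the identity
\begin{multline}\label{main}
\sum_{x=-\infty}^\infty\oint\frac{(1-q^xz^2)(1-q^xz^{-2})}{q^xz^{6x}}
\prod_{j=1}^6\frac{(qu/b_j,q/b_ju)_\infty}{(c_jv,c_j/v)_\infty}\,f(u)g(v)\,\dz\\
=\frac{2}{\prod_{j=1}^6q^{\binom{N_j}2}b_j^{N_j}}\prod_{1\le i<j\le6}\frac{(q/b_ib_j)_\infty}{(c_ic_j)_\infty}\;\mathbf J(f)\,\mathbf J'(g).
\end{multline}
Here $f$ and $g$ are rational functions with prescribed poles, and $\mathbf J$, $\mathbf J'$ are the functionals behind Rahman's biorthogonality, with parameters $b_j$ and $c_j$. The right-hand side is a product even though $v=q^xu$. Rosengren calls this the \emph{decoupling phenomenon}.

In \cite{ro}, the functional $\mathbf J$ is constructed from Rahman's integral, and \eqref{main} is deduced from the case $f=g=1$. The deduction is brief, but that case is a substantial theorem of Gahramanov and Rosengren \cite[Thm.~4.1]{ga}. They reduce it to two top level identities, the Nassrallah--Rahman integral and the nonterminating Jackson summation. One can also approach it from above. Kels \cite{k} proved a lens space version of the elliptic beta integral and obtained a star-triangle relation of the present type as a formal limit. His proof follows the method of Spiridonov \cite{s2}, which rests on a theta function identity, analytic continuation in the parameters and residues at a pinched contour; see \cite{cgs} for a recent instance.

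Our aim is to prove \eqref{main} from the definitions. We reverse the logic of \cite{ro}, proving the decoupling first and the case $f=g=1$ afterwards. The sum-integral is invariant under $u\mapsto qu$ and under $v\mapsto qv$ separately. Each invariance gives linear relations that determine a functional up to a factor, and this forces the decoupling. We may then move the $b_j$ and the $c_j$ independently along geometric progressions. When they are moved far apart, the integrand becomes a Laurent polynomial, and the remaining constant can be read off. No special function identity, residue calculation or analytic continuation is needed. The existence of $\mathbf J$ and the evaluation in \cite{ga} come out as consequences.

The tools have a long history. Evaluating a beta integral by a recursion in the parameters and one degenerate case is Askey's method \cite{a}. Our linear relations are of Pearson type \cite{rs}; see also \cite{in} for related two-term relations. Dimofte, Gaiotto and Gukov \cite{dgg} observed that three-dimensional indices satisfy two commuting families of difference equations, and limits of large mass or flux are familiar in physics. What we have not found elsewhere is the resulting direct proof of decoupling, and the limit and estimate of \S\ref{mass}.

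The paper is organized as follows. The proof of \eqref{main} occupies \S\ref{rat} and \S\ref{ind}. In \S\ref{bio} we obtain the two-index biorthogonality \cite[Cor.~4.2]{ro}. There we also verify Rahman's one-index relation from Jackson's terminating sum, which is the only hypergeometric identity that we quote. In \S\ref{saal} we derive the degenerate decoupling formula \cite[Prop.~4.3]{ro}.

We fix $q$ with $0<|q|<1$, together with a square root $q^{1/2}$. As in \cite{gr}, but with the base omitted,
$$(y)_\infty=\prod_{j\ge0}(1-yq^j),\qquad (y)_k=\frac{(y)_\infty}{(yq^k)_\infty},\quad k\in\mathbb Z.$$
Several arguments indicate a product, and $(yz^\pm)_k=(yz,y/z)_k$. Reversing the order of the factors in $(y)_k$ gives
\begin{equation}\label{rev}
\frac{(q^{1-k}/y)_\infty}{(q/y)_\infty}=(q^{1-k}/y)_k=(-y)^{-k}q^{-\binom k2}(y)_k.
\end{equation}
For an integer vector $k$, we write $|k|$ for the sum of its entries. The unit vectors are denoted $\epsilon_i$.

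\section{Rational functions}\label{rat}

We assume that $b_1\dotsm b_6=q$ and, as in \cite{ro}, that
\begin{equation}\label{gen}
b_i/b_j\notin q^{\mathbb Z}\quad(i\ne j),\qquad b_ib_j\notin q^{\mathbb Z}\quad(\text{all }i,j).
\end{equation}
Let $V$ be the space of rational functions of $X=z+z^{-1}$ that are bounded at infinity and have only simple poles, situated at $z^{\pm1}\in b_jq^{\mathbb Z_{<0}}$, $1\le j\le6$. We write its elements as functions of $z$. For $k\in\mathbb Z^6$, put
$$e_k(z)=\prod_{j=1}^6(b_jz^\pm)_{k_j},\qquad
\kappa(k)=\prod_{j=1}^6q^{\binom{k_j}2}b_j^{k_j},\qquad
\mu(k)=\frac1{\kappa(k)}\prod_{i<j}(b_ib_j)_{k_i+k_j}.$$
By \eqref{gen}, $\mu(k)$ is finite and non-zero. The following fact is also used in \cite{ro}.

\begin{lemma}\label{span}
The functions $e_k$ with $|k|=0$ span $V$.
\end{lemma}

\begin{proof}
Any element of $V$ has the form $e_kp$, where $|k|=-n\le0$ and $p$ is a polynomial in $X$ of degree at most $n$. The linear polynomials $e_{k+\epsilon_1}/e_k$ and $e_{k+\epsilon_2}/e_k$ have different zeroes. Hence, if $n>0$, we can write $e_kp=e_{k+\epsilon_1}p_1+e_{k+\epsilon_2}p_2$ with $p_1$, $p_2$ of degree at most $n-1$. Now use induction on $n$.
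\end{proof}

Suppose that $|k|=-1$, so that the numbers $a_j=b_jq^{k_j}$ have product $1$. Define
$$P_k(z)=z^{-3}\prod_{j=1}^6(1-a_jz),\qquad \ell_k(z)=\frac{P_k(z)-P_k(1/z)}{z-z^{-1}}.$$
The terms $z^{\pm3}$ cancel in the numerator. Thus $\ell_k$ is a polynomial in $X$ of degree at most one, and $e_k\ell_k\in V$.

\begin{lemma}\label{uniq}
Let $L$ be a linear functional on $V$ such that $L(e_k\ell_k)=0$ whenever $|k|=-1$. Then $L(e_k)=\mu(k)L(1)$ whenever $|k|=0$.
\end{lemma}

\begin{proof}
Let $|k|=-1$ and $X_i=a_i+a_i^{-1}$. Since $P_k(1/a_i)=0$, we have $\ell_k(a_i)=-a_i^{-2}\prod_{j\ne i}(1-a_ia_j)\neq 0$, and therefore
$$e_{k+\epsilon_i}=a_i(X_i-X)\,e_k,\qquad \mu(k+\epsilon_i)=-a_i\ell_k(a_i)\,\mu(k).$$
Linear interpolation gives
$$\ell_k(a_j)(X_i-X)-\ell_k(a_i)(X_j-X)=(X_i-X_j)\,\ell_k(z).$$
Multiplying by $e_k$ and applying $L$, we find that
$$\frac{L(e_{k+\epsilon_i})}{\mu(k+\epsilon_i)}=\frac{L(e_{k+\epsilon_j})}{\mu(k+\epsilon_j)}.$$
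Steps of the form $\epsilon_i-\epsilon_j$ connect every vector of sum zero to the origin.
\end{proof}

\section{Superconformal indices}\label{ind}

\subsection{The sum-integral}\label{setup}

We use the notation \eqref{uv}. A prime on an object from \S\ref{rat} means that the $b_j$ are replaced by the $c_j$. The pair $(u,v)$ determines $(z,x)$, so we may write
$$w(u,v)=z^{-6x}\prod_{j=1}^6\frac{(qu^\pm/b_j)_\infty}{(c_jv^\pm)_\infty},\qquad
C=\frac2{\kappa(N)}\prod_{i<j}\frac{(q/b_ib_j)_\infty}{(c_ic_j)_\infty}.$$
The left-hand side of \eqref{main} is then
$$I(f,g)=\sum_{x=-\infty}^\infty\oint(u-u^{-1})(v^{-1}-v)\,f(u)g(v)\,w(u,v)\,\dz.$$
We call a pole \emph{inner} if $v\in b_jq^{\mathbb Z}$ and \emph{outer} if $v\in b_j^{-1}q^{\mathbb Z}$ for some $j$. By \eqref{gen}, no pole is of both kinds. For each $x$, the inner poles accumulate only at $0$ and the outer poles only at $\infty$. We integrate over any \emph{admissible} contour, that is, a positively oriented Jordan curve with $0$ and the inner poles inside and the outer poles outside.

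\begin{theorem}\label{thm}
There is a unique linear functional $\mathbf J$ on $V$ such that $\mathbf J(e_k)=\mu(k)$ for $|k|=0$. For all $f\in V$ and $g\in V'$,
$$I(f,g)=C\,\mathbf J(f)\,\mathbf J'(g).$$
\end{theorem}

The values $\mu(k)$ are those that define Rahman's functional in \cite{ro}, so this is \eqref{main} in full generality.

We need two elementary properties of $w$. First, by \eqref{rev}, the substitution $b_j\mapsto b_jq^{k_j}$, $c_j\mapsto c_jq^{l_j}$ has the effect
\begin{equation}\label{wshift}
w\mapsto\kappa(k)^{-2}e_k(u)e_l'(v)\,w.
\end{equation}
Second, let
$$s_j=b_jq^{N_j/2},\qquad \gamma(y,m)=\frac{(q^{1+m/2}/y)_\infty}{(q^{m/2}y)_\infty},\quad m\in\mathbb Z.$$
Then $s_1\dotsm s_6=q$ and
\begin{equation}\label{sym}
w=z^{-6x}\prod_{j=1}^6\gamma(s_jz,N_j+x)\gamma(s_j/z,N_j-x),\qquad
C=\frac{2\prod_{i<j}\gamma(s_is_j,N_i+N_j)}{\prod_js_j^{N_j}}.
\end{equation}
The factors $\gamma(s_jz,\cdot)$ carry the outer poles and the factors $\gamma(s_j/z,\cdot)$ the inner ones. By \eqref{rev}, we have the reflection formula (cf.\ \cite{dgg})
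\begin{equation}\label{refl}
\gamma(y,-m)=(-q^{1/2}/y)^m\gamma(y,m).
\end{equation}
We will use the following facts.
\begin{enumerate}[(i)]
\item The poles of $\gamma(\cdot,m)$ satisfy $|y|\ge|q|^{-|m|/2}$.
\item As $m\to+\infty$, $\gamma(y,m)\to1$ locally uniformly for $y\ne0$.
\item On a circle $|y|=r\le|q|^{1/2}$, we have $\gamma(y,m-x)=O(|q^{1/2}/y|^x)$, uniformly for $m,x\ge0$.
\end{enumerate}
The first two are clear from the definition and \eqref{refl}. They show that $\gamma(y,m)$ is bounded for $|y|=r$ and $m\ge0$. This gives (iii), as \eqref{refl} contributes at most $x$ factors of modulus $|q^{1/2}/y|\ge1$.

By (i) and \eqref{wshift}, the unit circle is admissible for $e_k(u)e_l'(v)w$ when $|x|$ is large. By \eqref{refl} and (ii), on that circle
\begin{equation}\label{tail}
w=O(|q|^{2|x|}),\qquad u^{\pm1},\,v^{\pm1}=O(|q|^{-|x|/2}).
\end{equation}
In view of Lemma \ref{span}, it follows that the sum defining $I(f,g)$ converges absolutely.

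\subsection{Decoupling}

The substitution $(z,x)\mapsto(q^{1/2}z,x-1)$ multiplies $u$ by $q$ and fixes $v$. The substitution $(z,x)\mapsto(q^{1/2}z,x+1)$ multiplies $v$ by $q$ and fixes $u$. Both preserve the kind of each pole, and hence the value of an absolutely convergent sum-integral.

\begin{lemma}\label{dec}
If $|k|=|l|=0$, then $I(e_k,e'_l)=\mu(k)\mu'(l)\,I(1,1)$.
\end{lemma}

\begin{proof}
Take first $|k|=|l|=-1$, and write $a_j=b_jq^{k_j}$, $a_j'=c_jq^{l_j}$. By \eqref{wshift},
\begin{align*}
\frac{e_k(qu)w(qu,v)}{e_k(u)w(u,v)}&=q^3u^6\prod_{j=1}^6\frac{1-1/a_ju}{1-qu/a_j}=\frac{P_k(u)}{P_k(1/qu)},\\
\frac{e'_l(qv)w(u,qv)}{e'_l(v)w(u,v)}&=q^{-3}v^{-6}\prod_{j=1}^6\frac{1-a'_jv}{1-a'_j/qv}=\frac{P'_l(v)}{P'_l(1/qv)}.
\end{align*}
For $g\in V'$, the integrand of $I(e_k\ell_k,g)$ is
$$\bigl(P_k(u)-P_k(1/u)\bigr)\,e_k(u)\,w(u,v)\,(v^{-1}-v)g(v).$$
By the first identity, the substitution $u\mapsto qu$ turns the term with $P_k(1/u)$ into the term with $P_k(u)$. On the unit circle $P_k(u^{\pm1})e_k(u)=O(|q|^{-|x|})$, so by \eqref{tail} each term is $O(|q|^{|x|/2})$. The two sum-integrals therefore converge absolutely and cancel, that is, $I(e_k\ell_k,g)=0$. In the same way, the second identity gives $I(f,e_l'\ell_l')=0$ for $f\in V$. It remains to apply Lemma \ref{uniq} in each argument of $I$.
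\end{proof}

\subsection{The total mass}\label{mass}

\begin{lemma}\label{tot}
We have $I(1,1)=C$.
\end{lemma}

\begin{proof}
We first note that $I(1,1)/C$ is invariant under $b_j\mapsto b_jq^{k_j}$, $c_j\mapsto c_jq^{l_j}$, where $|k|=|l|=0$. By \eqref{wshift} and Lemma \ref{dec}, this substitution multiplies $I(1,1)$ by $\kappa(k)^{-2}\mu(k)\mu'(l)$. It multiplies $C$ by the same factor. Indeed, $\kappa(N)$ becomes $\kappa(N)\kappa'(l)/\kappa(k)$, and the infinite products are handled by \eqref{rev} together with
$$\prod_{i<j}(-b_ib_j)^{k_i+k_j}q^{\binom{k_i+k_j}2}=\kappa(k)^4,\qquad |k|=0.$$

We may therefore compute the quotient from \eqref{sym}, with $s_j\in b_jq^{\mathbb Z}$ fixed so that
$$s_1\dotsm s_6=q,\qquad |s_1|,\dots,|s_5|\ge1,$$
and with
$$N=(n,n,n,n,n,-5n),$$
where $n$ tends to infinity through even integers. Put $A=(q/s_6^2)^5$. By \eqref{refl} and (ii),
\begin{equation}\label{casy}
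C\sim2\,(s_6^6/q)^n\prod_{j=1}^5(q^{1/2}/s_js_6)^{4n}=2A^n.
\end{equation}

The symmetry $(z,x)\mapsto(1/z,-x)$ shows that the terms of $I(1,1)$ with indices $x$ and $-x$ are equal. For $x\ge0$ we integrate over the fixed circle $|s_6z|=|q|^{1/2}$. As $|s_js_6|\le|q|$, we have $|s_j/z|\le|q|^{1/2}$ on this circle for all six values of $j$. By (i), it is admissible for all $x\ge0$ once $n$ is large. By (ii) and (iii), uniformly in $x\geq 0$ and large $n$,
\begin{align*}
\gamma(s_jz,n+x)&=O(1),&\gamma(s_j/z,n-x)&=O(|q^{1/2}z/s_j|^x),\quad j\le5,\\
\gamma(s_6z,-5n+x)&=O(1),&\gamma(s_6/z,-5n-x)&=O(|q^{1/2}z/s_6|^{5n+x}).
\end{align*}
Since $|q^{1/2}z/s_6|^5=|A|$ and $\prod_{j=1}^6(q^{1/2}z/s_j)=q^2z^6$, these bounds multiply to $A^{-n}w=O(|q|^{2x})$. The remaining factor of the integrand is
$$(u-u^{-1})(v^{-1}-v)=q^x+q^{-x}-z^2-z^{-2}=O(|q|^{-x}).$$
Thus, dominated convergence applies to $A^{-n}I(1,1)$.

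For fixed $x$, the ten factors with $j\le5$ tend to $1$. By \eqref{refl}, the product of the two factors with $j=6$ is asymptotic to $A^nz^{2x}$. Hence $A^{-n}w\to z^{-4x}$, and
$$\lim_{n\to\infty}A^{-n}I(1,1)=\sum_{x=-\infty}^\infty\oint(q^x+q^{-x}-z^2-z^{-2})\,z^{-4x}\,\dz=2,$$
since only $x=0$ gives a constant term. By \eqref{casy}, the quotient $I(1,1)/C$ equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemmas \ref{dec} and \ref{tot}, $I(e_k,e_l')=C\mu(k)\mu'(l)$ for $|k|=|l|=0$. As $C\ne0$, the functionals $\mathbf J=I(\cdot,1)/C$ and $\mathbf J'=I(1,\cdot)/C$ take the required values. Their uniqueness and the factorization follow from Lemma \ref{span}.
\end{proof}

\section{Biorthogonal functions}\label{bio}

With the notation
$${}_{r+1}W_r(a;y_1,\dots,y_{r-2};q)=\sum_{k\ge0}\frac{1-aq^{2k}}{1-a}\frac{(a,y_1,\dots,y_{r-2})_k}{(q,aq/y_1,\dots,aq/y_{r-2})_k}\,q^k,$$
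Rahman's functions are, in the normalization of \cite{ro},
\begin{multline*}
Q_n(z)=\frac{(b_1b_2,b_1b_3,b_1b_4,1/b_1b_6)_n}{(qb_1/b_5)_n}\\
\times{}_{10}W_9(b_1/b_5;b_1z,b_1/z,q/b_2b_5,q/b_3b_5,q/b_4b_5,q^n/b_5b_6,q^{-n};q).
\end{multline*}
Let $R_n$ be obtained from $Q_n$ by interchanging $b_5$ and $b_6$. Rahman's biorthogonality relation \cite{r} reads
\begin{equation}\label{rah}
\mathbf J(Q_nR_m)=\delta_{nm}h_n,\qquad
h_n=\frac{1-1/b_5b_6}{1-q^{2n}/b_5b_6}\,\frac{(q)_n\prod_{1\le i<j\le4}(b_ib_j)_n}{q^n(1/b_5b_6)_n}.
\end{equation}
To show that Rahman's integral is not needed here either, we include a verification along standard lines (cf.\ \cite{r,s1}). It uses Jackson's terminating sum \cite[Eq.~(II.22)]{gr},
$${}_8W_7(a;b,c,d,e,q^{-n};q)=\frac{(aq,aq/bc,aq/bd,aq/cd)_n}{(aq/b,aq/c,aq/d,aq/bcd)_n},\qquad bcde=a^2q^{n+1}.$$

Put $\phi_k=(b_1z^\pm)_k/(qz^\pm/b_5)_k$ and $\psi_l=(b_2z^\pm)_l/(qz^\pm/b_6)_l$. By \eqref{rev},
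$$\phi_k\psi_l=b_5^{2k}b_6^{2l}q^{-k(k+1)-l(l+1)}e_{(k,l,0,0,-k,-l)},$$
so the definition of $\mathbf J$ gives
\begin{align*}
\mathbf J(\psi_l)&=\frac{(b_1b_2,b_2b_3,b_2b_4,b_2b_5)_l}{(q/b_1b_6,q/b_3b_6,q/b_4b_6,q/b_5b_6)_l},\\
\mathbf J(\phi_k\psi_l)&=\mathbf J(\psi_l)\,\frac{(b_1b_2q^l,b_1b_3,b_1b_4,b_1b_6q^{-l})_k}{(q^{1-l}/b_2b_5,q/b_3b_5,q/b_4b_5,q^{1+l}/b_5b_6)_k}.
\end{align*}
The series defining $Q_n$ is an expansion in the $\phi_k$. Applying $\mathbf J(\,\cdot\,\psi_l)$ termwise turns the ${}_{10}W_9$ into
$$\mathbf J(\psi_l)\,{}_8W_7(b_1/b_5;b_1b_2q^l,b_1b_6q^{-l},q/b_2b_5,q^n/b_5b_6,q^{-n};q).$$
By Jackson's sum,
\begin{equation}\label{qpsi}
\mathbf J(Q_n\psi_l)=\mathbf J(\psi_l)\,\frac{(b_1b_3,b_1b_4,b_3b_4,q^{-l},b_2q^l/b_6)_n}{(q^{1-l}/b_2b_5,q^{1+l}/b_5b_6)_n},
\end{equation}
which vanishes for $l<n$.

The function $\psi_l$ has a pole at $z=b_6q^{-l}$, while $\psi_0,\dots,\psi_{l-1}$ do not. Hence $\psi_0,\dots,\psi_m$ form a basis for the functions $p(X)/(qz^\pm/b_6)_m$ with $\deg p\le m$, among which is $R_m$. This proves \eqref{rah} for $m<n$, and interchanging $b_5$ and $b_6$ proves it for $m>n$.

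For $m=n$ we need the coefficient $\rho$ of $\psi_n$ in $R_n$. The last term in the series for $R_n$ is
$$\frac{(q/b_2b_6,q/b_3b_6,q/b_4b_6,q^n/b_5b_6)_n}{(b_1b_5)^n(b_1q^n/b_6)_n}\,\frac{(b_1z^\pm)_n}{(b_2z^\pm)_n}\,\psi_n.$$
Comparing the poles at $z=b_6q^{-n}$ gives
$$\rho=\frac{(q/b_1b_6,q/b_3b_6,q/b_4b_6,q^n/b_5b_6)_n}{(b_2b_5)^n(b_2q^n/b_6)_n}.$$
By \eqref{qpsi} and \eqref{rev},
$$\mathbf J(Q_nR_n)=\rho\,\mathbf J(Q_n\psi_n)=\frac{(q,q^n/b_5b_6)_n\prod_{1\le i<j\le4}(b_ib_j)_n}{q^n(q/b_5b_6)_{2n}}=h_n.$$

Now let $Q_n'$, $R_n'$ and $h_n'$ be defined with $(b_1,\dots,b_6)$ replaced by an arbitrary permutation of $(c_1,\dots,c_6)$. The functional $\mathbf J'$ is symmetric in its parameters. Theorem \ref{thm} and \eqref{rah} thus yield the two-index biorthogonality.

\begin{corollary}
For all non-negative integers $n_1$, $n_2$, $m_1$, $m_2$,
$$I(Q_{n_1}R_{m_1},Q'_{n_2}R'_{m_2})=\delta_{n_1m_1}\delta_{n_2m_2}\,C\,h_{n_1}h'_{n_2}.$$
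\end{corollary}

\section{The Saalsch\"utz level}\label{saal}

In this section the parameters are $a_j$ and $b_j$, $1\le j\le3$, with $t=a_1a_2a_3=q/b_1b_2b_3$. We assume that $a_ib_j$ and, for $i\ne j$, $a_i/a_j$ and $b_i/b_j$ lie outside $q^{\mathbb Z}$. Let $W$ be the space of rational functions of $z$ that are bounded at infinity and have only simple poles, situated in $a_j^{-1}q^{\mathbb Z_{>0}}$ and $b_jq^{\mathbb Z_{<0}}$. For $k,l\in\mathbb Z^3$ with $|k|=|l|=0$, put
\begin{gather*}
e_{k,l}(z)=\prod_{j=1}^3(a_jz)_{k_j}(b_j/z)_{l_j},\qquad
\kappa(k,l)=\prod_{j=1}^3q^{\binom{k_j}2+\binom{l_j}2}a_j^{k_j}b_j^{l_j},\\
\mu(k,l)=\frac1{\kappa(k,l)}\prod_{i,j=1}^3(a_ib_j)_{k_i+l_j}.
\end{gather*}
These functions span $W$. To see this, separate the two families of poles by partial fractions, and repeat the proof of Lemma \ref{span} with $z$ or $1/z$ in place of $X$. The Al-Salam--Ismail functional of \cite{ro} takes the value $\mu(k,l)$ on $e_{k,l}$, so it is the functional $\mathbf K$ below.

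Fix $M,N\in\mathbb Z^3$ with $|M|=|N|=0$. A prime now refers to the parameters $a_j'=a_jq^{M_j}$, $b_j'=b_jq^{N_j}$. We write
$$\omega=\left(-\frac{q^{1/2}}{tz^3}\right)^x\prod_{j=1}^3\frac{(q/a_ju,qu/b_j)_\infty}{(a_j'v,b_j'/v)_\infty},\qquad
D=\frac1{\kappa(M,N)}\prod_{i,j=1}^3\frac{(q/a_ib_j)_\infty}{(a_i'b_j')_\infty}.$$
The inner poles have $v\in b_jq^{\mathbb Z}$ and the outer poles $v\in a_j^{-1}q^{\mathbb Z}$.

\begin{proposition}
There is a unique linear functional $\mathbf K$ on $W$ with $\mathbf K(e_{k,l})=\mu(k,l)$. For all $f\in W$ and $g\in W'$,
\begin{equation}\label{sa}
\sum_{x=-\infty}^\infty\oint f(u)g(v)\,\omega\,\dz=D\,\mathbf K(f)\,\mathbf K'(g).
\end{equation}
\end{proposition}

\begin{proof}
We first show that the left-hand side equals $D$ when $f=g=1$. With $\alpha_j=a_jq^{M_j/2}$ and $\beta_j=b_jq^{N_j/2}$,
$$\omega=\left(-\frac{q^{1/2}}{tz^3}\right)^x\prod_{j=1}^3\gamma(\alpha_jz,M_j+x)\gamma(\beta_j/z,N_j-x),\qquad
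D=\frac{\prod_{i,j}\gamma(\alpha_i\beta_j,M_i+N_j)}{\prod_j\alpha_j^{M_j}\beta_j^{N_j}}.$$
As in \S\ref{setup}, the unit circle is admissible for large $|x|$, and there $\omega=O(|q|^{|x|})$. Fix admissible contours for the finitely many other values of $x$.

Apply Lemma \ref{tot} in the form \eqref{sym}, with $s=(\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2,\beta_3)$ and the six integers $M_j-n$, $N_j+n$, where $n$ is large and even. Condition \eqref{gen} can be arranged by a scaling $(z,a_j,b_j)\mapsto(\lambda z,a_j/\lambda,\lambda b_j)$, which changes neither $\omega$ nor $D$. Put $B_n=(q/t)^{2n}\prod_j\alpha_j^{M_j}$. By \eqref{refl} and (ii),
$$C\sim2D\,(t^2/q)^n\prod_{i<j}(-q^{1/2}/\alpha_i\alpha_j)^{2n-M_i-M_j}=2B_nD.$$
Also by \eqref{refl}, the integrand of $I(1,1)$ with summation index $x+n$ is $B_n\,\omega E_n$, where
$$E_n=(1-q^{x+n}z^2)(1-q^{x+n}z^{-2})\prod_{j=1}^3\gamma(\alpha_j/z,2n+x-M_j)\gamma(\beta_jz,2n+x+N_j).$$
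By the symmetry used in \S\ref{mass},
$$\frac{I(1,1)}{2B_n}=\sum_{x\ge-n}\oint\omega E_n\,\dz,$$
with the term $x=-n$ halved. In this range $2n+x\ge n$. By (i) and (ii), for large $n$ the fixed contours are admissible and $E_n$ is uniformly bounded on them. Moreover, $E_n\to1$ for each $x$. Dominated convergence gives the claim.

As in \cite{ro}, we finish by shifting the parameters. Multiply $a_j$, $b_j$, $a_j'$, $b_j'$ by $q^{k_j}$, $q^{l_j}$, $q^{k_j'}$, $q^{l_j'}$, where all four vectors have sum zero. By \eqref{rev} and the identity $\prod_{i,j}(-a_ib_j)^{k_i+l_j}q^{\binom{k_i+l_j}2}=\kappa(k,l)^3$, the effect is
$$\omega\mapsto\frac{e_{k,l}(u)\,e'_{k',l'}(v)}{\kappa(k,l)}\,\omega,\qquad
D\mapsto\frac{\mu(k,l)\,\mu'(k',l')}{\kappa(k,l)}\,D.$$
Hence the left-hand side of \eqref{sa} equals $D\mu(k,l)\mu'(k',l')$ on the spanning functions. As in the proof of Theorem \ref{thm}, this gives both the functionals and \eqref{sa}.
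\end{proof}

Inserting biorthogonal systems for $\mathbf K$ and $\mathbf K'$ in \eqref{sa} produces the degenerate two-index systems described in \cite{ro}.

\end{document}
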